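\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\mathsf{d}}
\numberwithin{equation}{section}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Global regularity for strain-limiting viscoelasticity in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscoelastic solids in which a linear combination of the small strain and its rate is a bounded radial function of the stress $T$, the model case being $T/(1+|T|^a)^{1/a}$. The existence theory for this system provides global weak solutions whose stress is merely integrable. We prove that in two space dimensions these solutions are classical at all positive times, for data of any size: the stress is locally bounded, and so the limiting strain is never reached. This holds for $a<4$ in the periodic case, and in the interior of a Lipschitz domain for $a\le 2$ in the Dirichlet case. Smooth periodic data give globally smooth solutions. Regularity for the planar problem of strain-limiting elasticity follows. In three dimensions we show that the stress of a periodic solution is square-integrable for every $a$.
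\end{abstract}

\begin{keyword}
nonlinear viscoelasticity \sep strain-limiting theory \sep symmetric gradient \sep global regularity \sep nonuniform ellipticity \MSC 35B65 \sep 35K59 \sep 74D10 \sep 74H30
\end{keyword}
\end{frontmatter}

\section{Introduction}

Our subject is the regularity of the displacement $u:Q\to\R^d$ and the stress $T:Q\to\R^{d\times d}_{sym}$ in the system
\begin{subequations}\label{model}
\begin{alignat}{2}
\partial_{tt}u-\diver T&=f &&\quad\text{in }Q:=(0,t_*)\times\Omega,\label{momentum}\\
\alpha\eps(u)+\beta\eps(\partial_tu)&=G(T)&&\quad\text{in }Q,\label{law}\\
u(0)=u_I,\quad\partial_tu(0)&=v_0&&\quad\text{in }\Omega.\label{initial}
\end{alignat}
\end{subequations}
Here $\eps(u)$ is the symmetric part of $\nabla u$, and $\alpha,\beta,t_*>0$ are arbitrary. With $\TT^d$ denoting a flat torus of any period, we treat two kinds of boundary conditions:
\begin{itemize}
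\item[(P)] $\Omega=\TT^d$;
\item[(D)] $\Omega$ is a Lipschitz domain compactly contained in a period cell, and $u=u_\Gamma$ on $\partial\Omega$, where $u_\Gamma$ does not depend on time.
\end{itemize}
The response is radial and bounded. We assume that
\begin{equation}\tag{A1}\label{A1}
G(T)=\phi'(|T|)\frac{T}{|T|},\qquad \phi(0)=\phi'(0)=0,\qquad \phi''>0\ \text{ on }[0,\infty),\qquad L:=\lim_{\tau\to\infty}\phi'(\tau)<\infty,
\end{equation}
where $\phi\in C^2([0,\infty))\cap C^\infty((0,\infty))$, that
\begin{equation}\tag{A2}\label{A2}
G\text{ is of class }C^{1,1}\text{ near the origin},
\end{equation}
and that for some $a>0$ and $C>0$,
\begin{equation}\tag{A3}\label{A3}
\phi''(\tau)\ge C^{-1}\tau^{-1-a},\qquad |\phi'''(\tau)|\le C\tau^{-1}\phi''(\tau)\qquad\text{for }\tau\ge1.
\end{equation}
The exponent $a$ limits the speed at which $|G|$ saturates. The standard example
\begin{equation}\label{prototype}
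G(T)=\frac{T}{(1+|T|^a)^{1/a}}
\end{equation}
satisfies \eqref{A1} and \eqref{A3} for all $a>0$, and \eqref{A2} for $a\ge1$. We write $W$ for the convex conjugate of $T\mapsto\phi(|T|)$. Thus $DW=G^{-1}$ on the open ball of radius $L$, and $W=+\infty$ outside the closed ball.

\subsection{Statement of the main results}

We assume that $f$ is Lipschitz continuous on $\overline Q$ and that
\begin{equation}\label{data}
u_I,v_0\in W^{1,2}(\Omega),\qquad \eps(u_I)\in L^\infty(\Omega),\qquad\int_\Omega W\big(\alpha\eps(u_I)+\beta\eps(v_0)\big)<\infty .
\end{equation}
In case (D) we also require
\begin{equation}\label{safety}
u_\Gamma\in W^{1,2}(\TT^d),\qquad \alpha\|\eps(u_\Gamma)\|_{L^\infty(\TT^d)}<L,\qquad u_I-u_\Gamma,\ v_0\in W^{1,2}_0(\Omega).
\end{equation}
This is the safety strain condition of \cite{BBMS,BPSS}, imposed on an extension of the boundary datum. The clamped body, $u_\Gamma=0$, is always allowed.

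As in \cite{BPSS}, a \emph{weak solution} is a couple $(u,T)$ with
\begin{gather*}
u\in W^{1,\infty}(0,t_*;W^{1,2}(\Omega))\cap C^1([0,t_*];L^2(\Omega))\cap W^{2,2}_{loc}(0,t_*;L^2(\Omega)),\\
\eps(u),\ \eps(\partial_tu)\in L^\infty(Q),\qquad T\in L^1(Q),
\end{gather*}
that satisfies \eqref{law} almost everywhere, the initial and boundary conditions, and
\begin{equation}\label{weak}
\int_\Omega\partial_{tt}u\cdot v+T:\eps(v)=\int_\Omega f\cdot v\qquad\text{for all }v\in W^{1,\infty}_0(\Omega)\text{ and a.e. }t .
\end{equation}
In case (P) the test functions are periodic.

\begin{theorem}\label{T1}
Let $d=2$, let \eqref{A1}--\eqref{A3} hold, and let the data be as above. Suppose that
\[
a<4\quad\text{in case \textup{(P)}},\qquad\qquad a\le2\quad\text{in case \textup{(D)}}.
\]
Then \eqref{model} has a unique weak solution, and this solution is classical for positive times. More precisely, on every compact set $\mathcal K\subset(0,t_*]\times\Omega$ the functions $T$, $\nabla T$ and $\partial_{tt}u$ are H\"older continuous, and
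\[
\max_{\mathcal K}|\alpha\eps(u)+\beta\eps(\partial_tu)|<L .
\]
If in case \textup{(P)} the functions $G,f,u_I,v_0$ are of class $C^\infty$ and $\max|\alpha\eps(u_I)+\beta\eps(v_0)|<L$, then $u$ and $T$ belong to $C^\infty([0,t_*]\times\TT^2)$.
\end{theorem}

No smallness is assumed, and both statements cover the model \eqref{prototype} with $a=1$ and with $a=2$. By uniqueness, the theorem applies to the solutions constructed in \cite[Theorem 1.2]{BPSS} whenever both sets of hypotheses hold.

The initial state need only have finite energy. We can therefore apply the theorem to the elastic problem
\begin{equation}\label{static}
-\diver T=f,\qquad\eps(u)=G(T)\qquad\text{in }\Omega,
\end{equation}
for which solutions with integrable stress were found in \cite{BBMS}.

\begin{corollary}\label{C1}
Let $d=2$, let $G$ and $a$ be as in Theorem~\ref{T1}, and let $f$ be Lipschitz. In case \textup{(D)} let $\|\eps(u_\Gamma)\|_{L^\infty(\TT^2)}<L$. Then every weak solution $(u,T)\in W^{1,2}(\Omega)\times L^1(\Omega)$ of \eqref{static} with boundary condition \textup{(P)} or \textup{(D)} satisfies $u\in C^2(\Omega)$, $T\in C^1(\Omega)$ and $|\eps(u)|<L$ everywhere in $\Omega$.
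\end{corollary}

Indeed, $W(\eps(u))\le T:\eps(u)$ is integrable, so $(u,T)$ is a time-independent weak solution of \eqref{model} with $\alpha=\beta=1$ and data satisfying \eqref{data}.

The first step of the proof also works in three dimensions, with no restriction on $a$.

\begin{theorem}\label{T2}
Let \eqref{A1}--\eqref{A3} hold with any $a>0$. Let $w\in W^{1,2}(\TT^3)$ and $T\in L^1(\TT^3)$ satisfy $\eps(w)=G(T)$ and $\diver T\in L^2(\TT^3)$. Then
\[
\|T\|_2\le C\big(1+\|\diver T\|_2\big),
\]
where $C$ depends only on $G$ and the period. If $a<2$, then also $T\in W^{1,4/(2+a)}(\TT^3)$. In particular, every periodic weak solution of \eqref{model} in three dimensions has $T\in L^2_{loc}(0,t_*;L^2(\TT^3))$.
\end{theorem}

\begin{remark}
We do not prove regularity at the boundary in case \textup{(D)}, nor boundedness of the stress for $d=3$. We make no claim that the bounds on $a$ in Theorem~\ref{T1} are optimal.
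\end{remark}

\subsection{Relevance to the theory of strain-limiting solids}

Strain-limiting models come from the implicit constitutive theory of Rajagopal \cite{Raj}. They keep the linearized strain small however large the stress is; see the survey \cite{BMRS} and, for the law \eqref{law}, the paper \cite{ES}. The price is that the energy estimate controls the stress only in $L^1$. It is therefore a basic question whether the stress becomes unbounded inside a body subjected to regular loads.

The analysis so far has concentrated on showing that the stress is a function and not a measure. For \eqref{static} this was done in \cite{BMS} for periodic solutions with $a<2/d$, and in \cite{BBMS} for the Dirichlet problem with any $a$. Bul\'i\v cek, Patel, \c Seng\"ul and S\"uli obtained the corresponding results for \eqref{model}, in the periodic case \cite{BPSSper} and in the Dirichlet case \cite{BPSS}. The latter paper is our starting point. For a periodic parabolic problem with bounded full gradient, higher integrability of the flux was proved in \cite{BHM} when $a<2/(d+1)$. Smooth solutions of \eqref{model} were constructed locally in time for $d=1$ in \cite{EES}. We know of no earlier large-data bound in $L^\infty$ for the stress in \eqref{model} when $d\ge2$.

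There are two obstacles. In scalar problems, such as the maximal surface equation \cite{BS}, which corresponds to $a=2$, gradient bounds come from a maximum principle. That argument is not available for the symmetric gradient, even with a radial nonlinearity; see the discussion in \cite{BD}. The planar regularity theory for parabolic systems \cite{NS,KMS} needs no maximum principle, but it rests on control of the ellipticity ratio. For \eqref{prototype} this ratio grows like $|T|^a$.

Our proof has three ingredients. The first is a second-order estimate carrying one more power of $|T|$ than those in \cite{BBMS,BPSS}. It is a counterpart for the symmetric gradient of the estimates of Cianchi and Maz'ya \cite{CM}; see also \cite{BCDM}. The second exploits the fact that the balance of momentum controls the derivative of $|T|$ along a principal direction of stress much better than the constitutive law controls its full gradient. We turn this directional information into product estimates by means of a form of Serre's compensated integrability \cite{Serre}. The third is a third-order estimate whose nonlinear terms, by these product estimates, carry the small factor $M^{a/2-2}$ on the set where the stress exceeds $M$. Together they give a differential inequality of the type that governs the planar Navier--Stokes equations.

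Section~\ref{S2} contains the second-order estimate and its consequences for integrability. In Section~\ref{S3} we prove a local a~priori bound on the stress. Theorem~\ref{T1} is deduced in Section~\ref{S4}, and Theorem~\ref{T2} in Section~\ref{S5}.

\section{Weighted estimates for the stress}\label{S2}

\subsection{Reformulation of the problem}\label{S21}

Multiplying $u$, $T$ and $f$ by $\beta/L$ preserves the form of the problem and of the assumptions, so we take $\beta=L=1$. With $w:=\alpha u+\partial_tu$ and $e:=\eps(w)$, the system becomes
\begin{equation}\label{parabolic}
\partial_tw=\diver T+F,\qquad T=DW(e),\qquad |e|<1,
\end{equation}
where $F=\alpha(w-\alpha u)+f$. The potential $W$ is locally $C^{2,1}$ in the open unit ball and smooth away from the origin, and $D^2W>0$.

We have $DW(e)=m(|e|)e$, where $m(s)=\tau/s$ for $s=\phi'(\tau)$. By \eqref{A3}, $\phi''$ changes by at most a fixed factor on $[\tau,2\tau]$. Since $\phi''$ is integrable, $\tau\phi''(\tau)\to0$ as $\tau\to\infty$. The identities $sm'=1/\phi''-m$ and $sm''=-\phi'''/(\phi'')^3-2m'$ then show that, for some $s_0\in(\frac12,1)$,
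\begin{equation}\label{m}
1\le m\le m'\le Cm^{1+a},\qquad |m''|\le C(m')^2/m\qquad\text{on }[s_0,1).
\end{equation}
Fix a smooth function $\chi$ with $\chi(y)\ge y$ and $0\le\chi'\le1$, which is constant for $y\le m(s_0)+1$ and equals $y$ for large $y$. Put $\rho:=\chi(m(|e|))$ for $|e|\ge s_0$, and extend $\rho$ by its constant value to $|e|<s_0$. We write
\[
q:=\tfrac12|e|^2,\qquad \rho=R(q),\qquad\kappa:=1+R'(q)/R(q).
\]
The function $R$ is smooth and nondecreasing. Below, $\lesssim$ means inequality up to a constant and $\simeq$ means a two-sided bound. From \eqref{m} we get
\begin{gather}
1\le\rho\simeq m(|e|)\simeq1+|T|,\qquad 1\le\kappa\lesssim\rho^a,\qquad|R''|\lesssim\rho\kappa^2,\label{rho}\\
DW(e)=\rho e+S(e),\qquad D^2W(e)\xi:\xi\simeq\rho\big(|\xi|^2+\kappa(e:\xi)^2\big),\label{hess}
\end{gather}
where $S$ is $C^{1,1}$ and has compact support in the open unit ball.

By the \emph{structural constants} we mean $s_0$, $\chi$, the constants in \eqref{m}--\eqref{hess}, and the support and $C^{1,1}$ norm of $S$. Mollifying $W$ near the origin with a radial kernel, and patching with a radial cut-off, gives smooth radial potentials $W_n$. They equal $W$ for $|e|\ge\frac12$, converge to $W$ in $C^2_{loc}$, and have structural constants independent of $n$. In the rest of this section and in Section~\ref{S3}, the potential is assumed to be smooth, and it enters the estimates only through its structural constants.

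For a smooth field $w$ with $|e|<1$ we set
\[
g:=\diver T,\qquad H:=\nabla T:\nabla e\simeq\rho\big(|\nabla e|^2+\kappa|\nabla q|^2\big).
\]
Taking the divergence of $T=\rho e+S(e)$, we find
\begin{equation}\label{direction}
e\nabla\rho=g-\rho\diver e-\diver S(e),\qquad\text{and hence}\qquad|e\nabla\rho|\lesssim|g|+\rho|\nabla e|.
\end{equation}

\subsection{A second-order estimate}

\begin{lemma}\label{L1}
Let $2\le d\le7$, and let $w$ be smooth with $|e|<1$ on an open subset of $\R^d$ or $\TT^d$. Then
\begin{equation}\label{identity}
H=\diver J+g\cdot\Delta w,\qquad J:=\nabla(W(e))-T\Delta w,\qquad |J|\lesssim\rho|\nabla e|.
\end{equation}
For every compactly supported Lipschitz function $\zeta$ and every $\sigma\in[0,1]$,
\begin{equation}\label{cacc}
\int\zeta^2\rho^\sigma H\lesssim\int\zeta^2|g|^2+\int|\nabla\zeta|^2\rho^{1+\sigma},
\end{equation}
with a constant independent of $\sigma$. If $w$ is defined on the whole torus and $\tilde w$ denotes $w$ minus its mean, then
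\begin{equation}\label{global}
\int\rho H\lesssim\|g\|_2^2,\qquad\|\rho\|_2+\|T\|_2\lesssim1+\|\tilde w\|_\infty\|g\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta(W(e))=H+T:\Delta e$ and $T:\Delta e=\diver(T\Delta w)-g\cdot\Delta w$. Together with
\[
\Delta w=2\diver e-\nabla\tr e,
\]
this gives \eqref{identity}.

Write $m=m(|e|)$ and $\psi=\rho^\sigma$. Then $\nabla\psi=\lambda\psi\nabla m/m$, where $\lambda=\sigma m\chi'(m)/\chi(m)\in[0,1]$ for $|e|>s_0$ and $\lambda=0$ otherwise. Both $W$ and $\psi$ are nondecreasing functions of $|e|$, so $\nabla(W(e))\cdot\nabla\psi\ge0$. Since $T=me$ and $e\nabla m=g-m\diver e$, it follows that
\[
J\cdot\nabla\psi\ge-\lambda\psi\,\Delta w\cdot e\nabla m=\lambda\psi\big(m\,\Delta w\cdot\diver e-\Delta w\cdot g\big).
\]
Moreover,
\[
\Delta w\cdot\diver e=2|\diver e|^2-\nabla\tr e\cdot\diver e\ge-\tfrac18|\nabla\tr e|^2\ge-\tfrac d8|\nabla e|^2,
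\]
and $m|\nabla e|^2\le H$ wherever $\lambda>0$. Multiplying \eqref{identity} by $\zeta^2\psi$ and integrating, we obtain
\[
\Big(1-\frac d8\Big)\int\zeta^2\psi H\le2\int\zeta^2\psi|g||\Delta w|+2\int\psi|\zeta||\nabla\zeta||J|.
\]
As $|\Delta w|\lesssim\rho^{-1/2}H^{1/2}$, $|J|\lesssim\rho^{1/2}H^{1/2}$ and $\psi\le\rho$, Young's inequality yields \eqref{cacc}.

On the torus, the choice $\zeta=1$, $\sigma=1$ gives the first part of \eqref{global}. For the second part we test $\diver T=g$ with $\rho\tilde w$ and use \eqref{direction}:
\[
\int\rho\,T:e=-\int(\rho g+T\nabla\rho)\cdot\tilde w\lesssim\|\tilde w\|_\infty\|\rho\|_2\big(\|g\|_2+\|\rho\nabla e\|_2\big)\lesssim\|\tilde w\|_\infty\|\rho\|_2\|g\|_2 .
\]
It remains to note that $\rho\,T:e\ge c(\rho^2+|T|^2)-C$.
\end{proof}

\subsection{Higher integrability in the plane}

The next lemma follows from Serre's inequality \cite{Serre}, up to the value of the constant. We give a direct proof along the lines of \cite{MZ}.

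\begin{lemma}\label{L2}
Let $\cB$ be a smooth field of positive semidefinite symmetric matrices on $\R^2$, and let $\varphi\ge0$ be smooth. If both have compact support, then
\[
\int\varphi\tr\cB\le\tfrac12\|\diver\cB\|_1\|\nabla\varphi\|_1 .
\]
\end{lemma}

\begin{proof}
Consider a disc $B_r$, centred at the origin without loss of generality, and let $X$ be the nearest-point projection onto its closure. Then $|X|\le r$, and $\nabla X$ is symmetric, positive semidefinite and equal to $I$ in $B_r$. Hence
\[
\int_{B_r}\tr\cB\le\int\cB:\nabla X\le r\|\diver\cB\|_1 .
\]
If $\lambda>0$ is a regular value of $\varphi$, each component of $\{\varphi>\lambda\}$ lies in a disc whose radius is half the length of the outer boundary curve of that component. Thus $\int_{\{\varphi>\lambda\}}\tr\cB\le\frac12\mathcal H^1(\{\varphi=\lambda\})\|\diver\cB\|_1$. Integrate in $\lambda$, using Sard's theorem and the coarea formula.
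\end{proof}

\begin{lemma}\label{L3}
Let $d=2$, $a<4$, $\nu\ge1$ and $\nu>a/2$. Let $w$ be smooth with $|e|<1$ in a disc $U$, and suppose that $\|g\|_{L^2(U)}+\|\rho\|_{L^\nu(U)}\le K$. Then, for every $U'\Subset U$ and every $N<\infty$,
\[
\int_{U'}\big(\rho^N+\rho H\big)\le C(K,N,\nu,U,U').
\]
\end{lemma}

\begin{proof}
Put $\sigma=\min\{\nu-1,1\}$ and $\mu=(\nu+1+\sigma)/2$, and let $\zeta\in C_0^\infty(U)$. By \eqref{cacc}, $\int\zeta^2\rho^\sigma H\le C$. By \eqref{direction} and the bound $|\nabla\rho|\lesssim(\rho\kappa H)^{1/2}\lesssim\rho^{(1+a)/2}H^{1/2}$,
\[
|\diver(\rho^\mu e^2)|+|\nabla\rho^{\mu-a/2}|\lesssim\rho^{\mu-1}|g|+\rho^{\nu/2}(\rho^\sigma H)^{1/2}.
\]
We have $2\mu-2\le\nu$ and $\mu\le\nu$. So $\diver\cB$ and $\nabla\varphi$ are bounded in $L^1$ for $\cB=\zeta^2\rho^\mu e^2$ and $\varphi=\zeta^2\rho^{\mu-a/2}$, and Lemma~\ref{L2} gives $\int\zeta^4\rho^{2\mu-a/2}|e|^2\le C$. Since $\rho$ is constant for $|e|\le s_0$, the local integrability exponent of $\rho$ has increased from $\nu$ to
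\[
2\mu-a/2=\nu+\min\{\nu,2\}-a/2 .
\]
The gain is positive and does not decrease when the step is repeated. After finitely many steps on shrinking discs we reach any exponent $N$. The bound on $\rho H$ then follows from \eqref{cacc} with $\sigma=1$.
\end{proof}

\section{Regularity estimates}\label{S3}

This section is devoted to the following local bound.

\begin{proposition}\label{P1}
Let $d=2$, $a<4$, $\nu\ge1$ and $\nu>a/2$, and let $U'\Subset U$ be discs. Let $w$ and $F$ be smooth and satisfy \eqref{parabolic} in $[t_0,t_1]\times U$, where $[t_0,t_1]\subset[0,t_*]$. Suppose that, with all norms taken over $U$,
\[
\sup_{t\in[t_0,t_1]}\Big(\|\partial_tw\|_2+\|F\|_2+\|\partial_tF\|_2+\|\eps(F)\|_\infty+\|\rho\|_\nu\Big)+\int_{t_0}^{t_1}\!\!\int_U\partial_tT:\partial_te\le K .
\]
Then, for $\delta>0$ and $t\in[t_0+\delta,t_1]$,
\[
\|T\|_{L^\infty(U')}+\|\nabla T\|_{L^4(U')}+\|\partial_te\|_{L^2(U')}\le C,
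\]
where $C$ depends only on $K,\delta,\nu,t_*,U,U'$ and the structural constants.
\end{proposition}

Since $g=\partial_tw-F$ is bounded in $L^2(U)$, Lemma~\ref{L3} applies at each time. After shrinking $U$ we may therefore assume that
\begin{equation}\label{start}
\int_U\big(\rho^N+\rho H+|g|^2\big)\le C(N)\qquad\text{for all }N<\infty\text{ and all }t\in[t_0,t_1].
\end{equation}
Implicit constants may now depend on the quantities listed in the proposition and on the cut-off functions. They do not depend on $t$ or on the parameters $M$ and $\epsilon$ below.

\subsection{Product estimates and the differentiated equation}

We treat space and time derivatives together, using an index $i\in\{\rs,\rt\}$. Let $D_\rs=\nabla$, $D_\rt=\partial_t$, $\sigma_\rs=2$ and $\sigma_\rt=1$. The first-order quantities are
\[
h_\rs^2:=|\nabla e|^2+\kappa|\nabla q|^2+\rho^{-2}|g|^2,\qquad h_\rt^2:=|\partial_te|^2+\kappa|\partial_tq|^2,\qquad p_i:=|D_ie|+\kappa|D_iq|,
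\]
and the second-order quantities are
\[
k_i^2:=|\nabla D_ie|^2+\kappa|\nabla D_iq|^2+\rho^{-2}|D_ig|^2,\qquad y_i:=p_\rs h_i+p_ih_\rs .
\]
We weight them as follows:
\[
z_i^2:=\rho^{\sigma_i}h_i^2,\qquad Z_i^2:=\rho^{\sigma_i+1}(k_i^2+y_i^2).
\]
Thus $z_\rs^2\simeq\rho H+|g|^2$ and $z_\rt^2\simeq\partial_tT:\partial_te$. From \eqref{rho}--\eqref{direction} we read off
\begin{equation}\label{pointwise}
\begin{gathered}
\rho^{-1}|D_iT|+|D_i\log\rho|+|D_i\log\kappa|\lesssim p_i\lesssim\rho^{a/2}h_i,\qquad|e\nabla\rho|\lesssim\rho h_\rs,\\
|\nabla z_i|+p_\rs z_i\lesssim\rho^{-1/2}Z_i .
\end{gathered}
\end{equation}
Choose $\zeta_\rs,\zeta_\rt\in C_0^\infty(U;[0,1])$ with $\zeta_\rs=1$ on $\supp\zeta_\rt$, and note that $|\nabla\zeta_i|^2\lesssim\zeta_i$. Define
\[
E_i:=1+\int_Uz_i^2,\qquad\cD_i:=E_i+\int\zeta_i^2Z_i^2,\qquad Y:=\int\zeta_\rt^2\,\partial_tT:\partial_te .
\]
By \eqref{start} and the hypotheses, $E_\rs\le C$ and $\int_{t_0}^{t_1}E_\rt\le C$. The Sobolev inequality gives $\|\zeta_iz_i\|_4\lesssim\cD_i^{1/2}$. Hence, for any fixed $N$,
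\begin{equation}\label{lower}
\int|\nabla\zeta_i|^2\rho^Nz_i^2\lesssim\|\rho^N\|_{L^4(U)}\|z_i\|_{L^2(U)}\|\zeta_iz_i\|_4\lesssim(E_i\cD_i)^{1/2}\le\cD_i .
\end{equation}

\begin{lemma}\label{L4}
Let $\theta_\rs=\zeta_\rs$, $\theta_\rt=\zeta_\rt^2$, $A_\rs=1$ and $A_\rt=Y^{1/2}$. For $i,j\in\{\rs,\rt\}$ and $M\ge1$,
\[
\int_{\{\rho\ge M\}}\theta_i\theta_j\,\rho^{\sigma_i-1}p_i^2z_j^2\lesssim M^{a/2-2}A_iA_j(\cD_i\cD_j)^{1/2}.
\]
For $M=1$ the integral extends over all of $U$.
\end{lemma}

\begin{proof}
Let $\eta:[0,\infty)\to[0,1]$ be smooth, with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$. We apply Lemma~\ref{L2} to
\[
\cB=\theta_i\,\eta(\rho/M)\,\rho^{\sigma_i-3/2}\big(|D_i\log\rho|^2e^2+|D_ie|^2I\big),\qquad\varphi=\theta_j\rho^{1/2}z_j^2 .
\]
We have $D_i\log\rho=(\kappa-1)D_iq$, and $|e|\ge s_0$ where $\kappa>1$. So $\varphi\tr\cB$ dominates a constant multiple of the integrand on $\{\rho\ge M\}$.

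Divide the identity in \eqref{direction} by $\rho$ and apply a component $\partial$ of $D_i$. This gives
\[
e\nabla\partial\log\rho=-(\partial e)\nabla\log\rho+\partial\big(\rho^{-1}(g-\diver S(e))\big)-\diver\partial e,
\]
so that $|e\nabla\partial\log\rho|\lesssim k_i+y_i$. In the divergence of the first part of $\cB$, the gradients of $\rho$ and of $\partial\log\rho$ appear only after multiplication by $e$. Using \eqref{pointwise} for the remaining terms, we obtain
\begin{align*}
|\diver\cB|&\lesssim\mathbf 1_{\{\rho\ge M/2\}}\,\rho^{\sigma_i-3/2}\big(\theta_ip_i(k_i+y_i)+|\nabla\theta_i|p_i^2\big)\\
&\lesssim M^{a/2-2}z_i\big(\theta_iZ_i+|\nabla\theta_i|\rho^{(a+1)/2}z_i\big).
\end{align*}
In the last step we used $p_i\lesssim\rho^{a/2}h_i$ and $a<4$. Similarly,
\[
|\nabla\varphi|\lesssim z_j\big(\theta_jZ_j+|\nabla\theta_j|\rho^{1/2}z_j\big).
\]
Since $\|z_\rs\|_{L^2(U)}\lesssim A_\rs$ and $\|\zeta_\rt z_\rt\|_2\lesssim A_\rt$, the Cauchy--Schwarz inequality and \eqref{lower} give $\|\diver\cB\|_1\lesssim M^{a/2-2}A_i\cD_i^{1/2}$ and $\|\nabla\varphi\|_1\lesssim A_j\cD_j^{1/2}$.
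\end{proof}

\begin{lemma}\label{L5}
For $i\in\{\rs,\rt\}$,
\[
\cD_i\lesssim E_i+\int\zeta_i^2\rho^{\sigma_i-1}|D_ig|^2+\int\zeta_i^2\rho^{\sigma_i+1}\big(y_i^2+p_ih_ik_\rs\big).
\]
\end{lemma}

\begin{proof}
We drop the index $i$ from $\zeta,\sigma,h,p,k,y$. Let $\partial$ be a component of $D_i$, and put $\xi=\partial e$ and $\omega=\zeta^2\rho^\sigma$. Multiplying $\diver\partial T=\partial g$ by $\omega\Delta\partial w$ and integrating by parts twice, we get
\begin{equation}\label{third}
\int\nabla(\omega\,\partial T):\nabla\xi=\int\omega\,\partial g\cdot\Delta\partial w+\int(\partial T\,\nabla\omega)\cdot\Delta\partial w .
\end{equation}
Here $|\Delta\partial w|\lesssim k$ and
\[
\partial T=(\partial\rho)e+\rho\xi+DS(e)\xi,\qquad\partial\rho=R'\partial q,\qquad\partial q=e:\xi .
\]
We measure the error terms by
\[
\mathcal R:=\rho^{\sigma+1}\big(\zeta^2y+\zeta|\nabla\zeta|(h+p)\big)k .
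\]
Since $|\partial T\,\nabla\omega|\lesssim\rho p|e\nabla\omega|+\rho h|\nabla\omega|$, the last integrand in \eqref{third} is $O(\mathcal R)$ by \eqref{pointwise}.

On the left of \eqref{third} we first consider the part $(\partial\rho)e$ of $\partial T$. We insert $e:\partial_l\xi=\partial_l\partial q-\partial_le:\xi$ and integrate the second of these terms by parts:
\[
\int\nabla(\omega\,\partial\rho\,e):\nabla\xi=\int\nabla(\omega\,\partial\rho)\cdot\nabla\partial q+\int\omega\,\partial\rho\,\big(\Delta e:\xi+2\nabla e:\nabla\xi\big).
\]
We have $R'\le\rho\kappa$, $|\nabla R'|\lesssim\rho\kappa p_\rs$ and $\kappa|\partial q||\nabla\partial q|\le hk$. The first integrand on the right is therefore $\omega R'|\nabla\partial q|^2+O(\mathcal R)$. The second is $O(\zeta^2\rho^{\sigma+1}phk_\rs)+O(\mathcal R)$. The remaining part of $\partial T$ contributes $\omega(\rho|\nabla\xi|^2+DS(e)\nabla\xi:\nabla\xi)+O(\mathcal R)$.

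The principal terms add up to $\omega\mathcal Q$, where
\[
\mathcal Q:=\rho|\nabla\xi|^2+R'|\nabla\partial q|^2+DS(e)\nabla\xi:\nabla\xi .
\]
We claim that
\[
\mathcal Q\ge c\rho\big(|\nabla\xi|^2+\kappa|\nabla\partial q|^2\big)-C\rho y^2 .
\]
Note that $\nabla\partial q=e:\nabla\xi+O(y)$. Off the support of $S$, the claim follows from this and from $\rho\kappa=\rho+R'$. On the support of $S$, both $\rho$ and $\kappa$ are bounded, and $\mathcal Q=D^2W(e)\nabla\xi:\nabla\xi+O(y|\nabla\xi|+y^2)$. There the claim follows from \eqref{hess}.

We now sum over the components $\partial$, add $\int\zeta^2\rho^{\sigma-1}|D_ig|^2$ to both sides and use Young's inequality. The result is
\[
\int\zeta^2\rho^{\sigma+1}k^2\lesssim\int\zeta^2\rho^{\sigma-1}|D_ig|^2+\int\zeta^2\rho^{\sigma+1}(y^2+phk_\rs)+\int|\nabla\zeta|^2\rho^{1+a}z_i^2 .
\]
By \eqref{lower}, the last term is at most $C(E_i\cD_i)^{1/2}$. The assertion follows by another application of Young's inequality.
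\end{proof}

\subsection{Spatial regularity}

\begin{lemma}\label{L6}
At every time, $\cD_\rs\lesssim E_\rt$.
\end{lemma}

\begin{proof}
Put $\mathcal N:=\int\zeta_\rs^2\rho p_\rs^2z_\rs^2$. Korn's inequality for $\zeta_\rs\rho^{1/2}g$, the identity $\eps(g)=\partial_te-\eps(F)$, and \eqref{lower} give
\[
\int\zeta_\rs^2\rho|\nabla g|^2\lesssim E_\rt+\mathcal N+\cD_\rs^{1/2}.
\]
Since $y_\rs=2p_\rs h_\rs$, Lemma~\ref{L5} and Young's inequality yield $\cD_\rs\lesssim E_\rt+\mathcal N$. By Lemma~\ref{L4}, the part of $\mathcal N$ coming from $\{\rho\ge M\}$ is at most $CM^{a/2-2}\cD_\rs$. As $a<4$, we can fix $M$ so large that this part is absorbed.

Let $\tilde z:=(1-\eta(\rho/2M))z_\rs$, with $\eta$ as in the proof of Lemma~\ref{L4}. It equals $z_\rs$ where $\rho\le M$ and vanishes where $\rho\ge2M$. Therefore
\begin{equation}\label{lowlevel}
\cD_\rs\lesssim E_\rt+C_M\int\zeta_\rs^2\tilde z^4,\qquad\tilde z^2\le C_M(H+|g|^2),\qquad|\nabla\tilde z|\lesssim Z_\rs .
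\end{equation}

We next show that $H+|g|^2$ has small integral on discs of radius comparable to $E_\rt^{-1/2}$. By Korn's inequality $\|g\|_{W^{1,2}(U)}\lesssim E_\rt^{1/2}$, so Ladyzhenskaya's inequality gives $\|g\|_{L^4(U)}\lesssim E_\rt^{1/4}$. For concentric discs $B_r\subset B_{r'}\subset U$, it follows that $\|g\|_{L^2(B_{r'})}\lesssim(r')^{1/2}E_\rt^{1/4}$. We test \eqref{identity} with the logarithmic cut-off that equals $1$ in $B_r$ and $0$ outside $B_{r'}$. Because $J$ and $\Delta w$ are bounded in $L^2(U)$ by \eqref{start}, we get
\[
\int_{B_r}H\lesssim\big(\log(r'/r)\big)^{-1/2}+(r')^{1/2}E_\rt^{1/4}.
\]
Given $\epsilon>0$, we take $r'$ to be a small multiple of $E_\rt^{-1/2}$, and $r$ a small multiple of $r'$. This yields $c_\epsilon\in(0,1)$ such that
\[
\int_{B_r}(H+|g|^2)\le\epsilon\qquad\text{for }r=c_\epsilon E_\rt^{-1/2}\text{ and every centre in }\supp\zeta_\rs .
\]

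Cover $\supp\zeta_\rs$ by those squares $\Sigma$ of a grid of side $r/2$ that meet it. The embedding $W^{1,1}(\Sigma)\subset L^2(\Sigma)$, applied to $\zeta_\rs\tilde z^2$, gives
\[
\int_\Sigma\zeta_\rs^2\tilde z^4\lesssim\int_\Sigma\tilde z^2\;\int_\Sigma\big(\zeta_\rs^2|\nabla\tilde z|^2+r^{-2}\tilde z^2\big).
\]
Summing over the squares and using \eqref{lowlevel}, we arrive at $\cD_\rs\lesssim E_\rt+C_M\epsilon(\cD_\rs+c_\epsilon^{-2}E_\rt)$. It remains to choose $\epsilon$ small.
\end{proof}

\subsection{Time regularity}

\begin{proof}[Proof of Proposition~\ref{P1}]
We use Lemma~\ref{L4} with $M=1$ and Lemma~\ref{L6}. Since $\zeta_\rs=1$ on $\supp\zeta_\rt$,
\[
\int\zeta_\rt^2\rho^2y_\rt^2\lesssim\int\theta_\rs\theta_\rt\big(\rho p_\rs^2z_\rt^2+p_\rt^2z_\rs^2\big)\lesssim(E_\rt Y\cD_\rt)^{1/2}.
\]
The case $i=j=\rt$ of Lemma~\ref{L4} reads $\|\zeta_\rt^2p_\rt z_\rt\|_2^2\lesssim Y\cD_\rt$. Hence
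\begin{equation}\label{cubic}
\int\zeta_\rt^2\big(\rho^2p_\rt h_\rt k_\rs+p_\rt z_\rt^2\big)\le\|\zeta_\rt^2p_\rt z_\rt\|_2\big(\cD_\rs^{1/2}+E_\rt^{1/2}\big)\lesssim(E_\rt Y\cD_\rt)^{1/2}.
\end{equation}
Lemma~\ref{L5} now implies
\begin{equation}\label{Dt}
\cD_\rt\lesssim\|\zeta_\rt\partial_tg\|_2^2+E_\rt(1+Y).
\end{equation}

Differentiating $Y$ gives
\[
Y'=2\int\zeta_\rt^2\,\partial_tT:\eps(\partial_{tt}w)+\int\zeta_\rt^2\,D^3W(e)[\partial_te,\partial_te,\partial_te].
\]
By \eqref{rho} and \eqref{hess},
\[
\big|D^3W(e)[\partial_te,\partial_te,\partial_te]\big|\lesssim\rho\kappa|\partial_tq||\partial_te|^2+\rho\kappa^2|\partial_tq|^3+|\partial_te|^3\lesssim p_\rt z_\rt^2 .
\]
In the first integral we integrate by parts and substitute $\partial_{tt}w=\partial_tg+\partial_tF$. Using $|\partial_tT|^2\lesssim\rho^{1+a}z_\rt^2$, \eqref{lower} and \eqref{cubic}, we find
\[
Y'+\|\zeta_\rt\partial_tg\|_2^2\lesssim\|\partial_tF\|_{L^2(U)}^2+\int|\nabla\zeta_\rt|^2|\partial_tT|^2+\int\zeta_\rt^2p_\rt z_\rt^2\lesssim\big(E_\rt(1+Y)\cD_\rt\big)^{1/2}.
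\]
Together with \eqref{Dt}, this gives
\[
Y'\le CE_\rt(1+Y).
\]
Now $Y\lesssim E_\rt$, and $E_\rt$ has bounded integral in time. So $Y\le C/\delta$ at some time in $(t_0,t_0+\delta)$, and Gr\"onwall's lemma bounds $Y$ on $[t_0+\delta,t_1]$.

Take $\zeta_\rt=1$ on a disc $U''$ with $U'\Subset U''\Subset U$. Then $z_\rt$, and hence $\partial_te$, is bounded in $L^2(U'')$ for $t\ge t_0+\delta$. Lemma~\ref{L6}, applied in $U''$, bounds $z_\rs$ in $W^{1,2}(U')\subset L^8(U')$. Since $|\nabla T|\lesssim\rho^{a/2}z_\rs$, \eqref{start} shows that $T$ is bounded in $W^{1,4}(U')\subset L^\infty(U')$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

We approximate both problems by periodic ones. In case (D), the boundary condition is enforced by a penalty outside $\Omega$.

\subsection{Approximation}

In case (D) we extend $u_I$ by $u_\Gamma$, $v_0$ by zero, and $f$ as a Lipschitz function to the torus, and we put $\bar w:=\alpha u_\Gamma$. We choose smooth functions $0\le b_n\le n$ that vanish on $\overline\Omega$ and equal $n$ at distance at least $1/n$ from $\Omega$. In case (P) we put $\bar w:=0$ and $b_n:=0$.

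Let $w_I:=\alpha u_I+v_0$. Let $u_I^n$, $w_I^n$ and $\bar w^n$ be the mollifications at scale $1/n$ of $u_I$, $(1-\frac1n)w_I$ and $(1-\frac1n)\bar w$. Let $f^n\to f$ uniformly, with $f^n$ smooth and uniformly Lipschitz. Then $|\eps(w_I^n)|\le1-\frac1n$, and $|\eps(\bar w^n)|\le1-c_0$ for some $c_0>0$ independent of $n$. Moreover,
\begin{equation}\label{initialenergy}
\int_{\TT^2}W_n(\eps(w_I^n))+b_n|w_I^n-\bar w^n|^2\le C .
\end{equation}
For the first term this is Jensen's inequality. The second integrand is $O(n)$ and is supported in a set of measure $O(1/n)$.

On the torus we consider
\begin{equation}\label{approx}
\begin{gathered}
\partial_tw=\diver DW_n(\eps(w))+F_0-b_n(w-\bar w^n),\qquad F_0:=\alpha(w-\alpha u)+f^n,\\
\partial_tu=w-\alpha u,\qquad w(0)=w_I^n,\qquad u(0)=u_I^n .
\end{gathered}
\end{equation}
Here $u$ is a Volterra integral of $w$, and the equation for $w$ is a quasilinear system satisfying the Legendre--Hadamard condition.

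We use the Schauder theory for such systems \cite{Eid,Schlag}. If the coefficients $\mathcal A$ are of parabolic H\"older class $C^{\gamma,\gamma/2}$ and satisfy the Legendre--Hadamard condition uniformly, then the $C^{2+\gamma,1+\gamma/2}$ norm of $w$ on a cylinder is bounded by $\|\partial_tw-\mathcal A\nabla^2w\|_{C^{\gamma,\gamma/2}}+\|w\|_\infty$ on a larger one. The analogous estimates hold for higher derivatives, and the periodic Cauchy problem is solvable in these classes. By the usual contraction argument, \eqref{approx} has a smooth solution with $|e|<1$ on a maximal time interval. The solution continues as long as $e$ stays in a compact subset of the unit ball and is bounded in a space-time H\"older norm.

\subsection{Uniform bounds}

We omit the index $n$ on the solution. Constants are independent of $n$ and of the length of the interval of existence.

Testing \eqref{approx} with $\partial_tw$ gives
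\[
\frac{d}{dt}\int\Big(W_n(e)+\frac12b_n|w-\bar w^n|^2\Big)+\|\partial_tw\|_2^2=\int F_0\cdot\partial_tw .
\]
Since $\|F_0(t)\|_2^2\le C(1+\int_0^t\|\partial_tw\|_2^2)$, Gr\"onwall's lemma and \eqref{initialenergy} yield
\begin{equation}\label{B1}
\int_0^t\|\partial_tw\|_2^2+\int b_n|w(t)-\bar w^n|^2\le C .
\end{equation}
As $|e|<1$, Korn's inequality bounds $w$ and $u$ in $L^\infty_t W^{1,4}_x$. Consequently $w$, $u$ and $F_0$ are bounded in a space-time H\"older norm. Also, $\eps(u)$ and $\eps(F_0)$ are bounded in $L^\infty$, and $\|\partial_tF_0\|_2\le C(1+\|\partial_tw\|_2)$.

Next we differentiate \eqref{approx} in time and test with $t\,\partial_tw$. The penalty term has a good sign, so \eqref{B1} gives
\begin{equation}\label{B2}
t\|\partial_tw(t)\|_2^2+\int_0^t\tau\int\partial_tT:\partial_te\,dx\,d\tau\le C .
\end{equation}
We also test \eqref{approx} with $w-\bar w^n$. The bound $|\eps(\bar w^n)|\le1-c_0$ implies
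\begin{equation}\label{coercive}
T:(e-\eps(\bar w^n))\ge c\rho-C,
\end{equation}
and therefore
\begin{equation}\label{B3}
\|\rho(t)\|_{L^1(\TT^2)}\le C\big(1+\|\partial_tw(t)\|_2\big).
\end{equation}
Finally, $\|b_n(w-\bar w^n)\|_2\le Cn^{1/2}$ by \eqref{B1}. Thus \eqref{global} and \eqref{B2} show that, for $t\ge t_0>0$,
\begin{equation}\label{B4}
\|\rho(t)\|_{L^2(\TT^2)}\le C(t_0)\quad\text{in case (P)},\qquad\|\rho(t)\|_{L^2(\TT^2)}\le C(t_0)\,n^{1/2}\quad\text{in case (D)}.
\end{equation}

For fixed $n$ we can now apply Proposition~\ref{P1} on finitely many discs covering the torus, with $\nu=2$ and $F=F_0-b_n(w-\bar w^n)$. The resulting bound on $T$ keeps $e$ in a compact subset of the unit ball. The bounds on $\nabla e$ in $L^4$ and on $\partial_te$ in $L^2$ make $e$ H\"older continuous in space and time. Hence the solution of \eqref{approx} exists and is smooth on $[0,t_*]\times\TT^2$.

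If $G$ and the data are as in the last sentence of Theorem~\ref{T1}, no mollification is needed. The argument just given then produces a smooth solution of \eqref{model}.

\subsection{Higher integrability in the Dirichlet case}\label{S43}

For $a<2$, the bound \eqref{B3} would suffice for Proposition~\ref{P1}. The next lemma allows us to include $a=2$.

\begin{lemma}\label{L7}
In case \textup{(D)}, for every $t_0>0$ there is $\sigma>0$ with the following property. For every $\Omega'\Subset\Omega$, the norm $\|\rho(t)\|_{L^{1+\sigma}(\Omega')}$ is bounded uniformly for $t\ge t_0$ and large $n$.
\end{lemma}

\begin{proof}
Fix $t\ge t_0$. Put $v:=w-\bar w^n$ and $\delta:=n^{-1/4}$, and let $\dist$ be the distance to $\TT^2\setminus\Omega$. We first show that
\begin{equation}\label{hardy}
|v|\le C\dist\qquad\text{on }\{\dist\ge\delta\}.
\end{equation}
By \eqref{B1} and the boundedness of $v$, we have $\|v\|_{L^2(\TT^2\setminus\Omega)}\le Cn^{-1/2}$. Let $r=\dist(x)\ge\delta$. Since $|\eps(v)|\le2$, the inequalities of Korn and Morrey provide an affine map that differs from $v$ by at most $Cr$ on $B_{2r}(x)$. As $\Omega$ is Lipschitz, a fixed proportion of this disc lies outside $\Omega$. On that part, the root mean square of the affine map is at most $C(r+n^{-1/2}/r)\le Cr$. The affine map is then bounded by $Cr$ on the whole disc, which proves \eqref{hardy}.

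Let $0<\sigma\le\frac14$, and set
\[
\omega:=(\dist^{4\sigma}-\delta^{4\sigma})_+,\qquad\zeta:=\omega\,\dist^{1-2\sigma},\qquad \mathcal I:=\int_{\{\dist>\delta\}}\dist^{4\sigma}\rho^{1+\sigma}.
\]
The constants below may depend on $t_0$, but not on $\sigma$ or $n$. By \eqref{B3} and \eqref{B4},
\[
\delta^{4\sigma}\int\rho^{1+\sigma}\le n^{-\sigma}\|\rho\|_1^{1-\sigma}\|\rho\|_2^{2\sigma}\le C,
\]
so that $\mathcal I\le\int\omega\rho^{1+\sigma}+C$. The penalty vanishes in $\Omega$, whence $\|g\|_{L^2(\Omega)}\le C$. Since $|\nabla\zeta|\le2\dist^{2\sigma}$ on $\{\dist>\delta\}$, \eqref{cacc} gives
\[
\int\zeta^2\rho^\sigma H\le C(1+\mathcal I).
\]

We now test $\diver T=g$ with $\omega\rho^\sigma v$. By \eqref{direction}, $|T\nabla\rho^\sigma|\le C\sigma\rho^\sigma(|g|+\rho^{1/2}H^{1/2})$. By \eqref{hardy}, $|v||\nabla\omega|\le C\sigma\dist^{4\sigma}$ on $\{\dist>\delta\}$. Using \eqref{coercive}, we obtain
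\begin{align*}
\int\omega\rho^{1+\sigma}&\le C\int_\Omega\rho^\sigma(1+|g|)+C\sigma\mathcal I+C\sigma\int\omega\,\dist\,\rho^{\sigma+1/2}H^{1/2}\\
&\le C+C\sigma\mathcal I+C\sigma\,\mathcal I^{1/2}\Big(\int\zeta^2\rho^\sigma H\Big)^{1/2}.
\end{align*}
Thus $\mathcal I\le C+C\sigma\mathcal I$, and $\mathcal I\le C$ once $\sigma$ is small enough.
\end{proof}

\subsection{Limit $n\to\infty$}

On discs compactly contained in $\Omega$ we have $F=F_0$. For $t\ge t_0>0$, the hypotheses of Proposition~\ref{P1} hold there uniformly in $n$. In case (P) we take $\nu=2$ and use \eqref{B4}. In case (D) we take $\nu=1+\sigma>a/2$ and use Lemma~\ref{L7}. Hence, on each compact subset of $(0,t_*]\times\Omega$, the fields $e^n$ stay in a compact subset of the unit ball and are uniformly H\"older continuous. The Schauder estimate then bounds $w^n$ on such sets in $C^{2+\gamma,1+\gamma/2}$, for some $\gamma>0$.

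Along a subsequence, $(u^n,w^n)\to(u,w)$ uniformly on $[0,t_*]\times\TT^2$. In addition, $\nabla w^n$, $\nabla^2w^n$ and $\partial_tw^n$ converge locally uniformly in $(0,t_*]\times\Omega$. The limit satisfies $w=\alpha u+\partial_tu$, and with $T:=DW(\eps(w))$ it solves \eqref{momentum} and \eqref{law} pointwise. It has the H\"older regularity stated in Theorem~\ref{T1}, and it attains the initial data.

The bounds \eqref{B1} and \eqref{B3}, with Fatou's lemma, give $\partial_{tt}u\in L^2(Q)$ and $T\in L^1(Q)$. The bounds on $\eps(u)$ and $\eps(\partial_tu)$ pass to the limit as well. In case (D), \eqref{B1} implies $w=\bar w$ outside $\Omega$. So $u=u_\Gamma$ there, which is the boundary condition.

Finally, \eqref{weak} holds for compactly supported test functions. It extends to $W^{1,\infty}_0(\Omega)$ by cutting off near the boundary and using dominated convergence. Thus $(u,T)$ is a weak solution.

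\subsection{Uniqueness of the solution}

The argument is that of \cite{BPSS}. Let $(u_1,T_1)$ and $(u_2,T_2)$ be weak solutions with the same data, and put $u=u_1-u_2$ and $v=\alpha u+\partial_tu$. For almost every $t$, the field $\eps(v)=G(T_1)-G(T_2)$ is bounded. In case (D), we extend $v$ by zero, and the proof of \eqref{hardy} gives $|v|\le C\dist$ in $\Omega$. Cutting off and mollifying, we approximate $v$ in $L^2$ by test functions whose symmetric gradients converge boundedly almost everywhere. In case (P), mollification alone does this.

Since $T_1-T_2\in L^1(\Omega)$, we may therefore test with $v$. Monotonicity of $G$ gives
\[
\frac12\frac d{dt}\|v\|_2^2\le\alpha\int_\Omega(v-\alpha u)\cdot v,\qquad\text{while}\qquad\|u(t)\|_2\le\int_0^t\|v\|_2 .
\]
As $v\in C([0,t_*];L^2(\Omega))$ and $v(0)=0$, Gr\"onwall's lemma shows that $v=0$. Hence $u_1=u_2$, and $T_1=T_2$ because $G$ is injective. This completes the proof of Theorem~\ref{T1}. \qed

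\section{Proof of Theorem~\ref{T2}}\label{S5}

We may assume that $L=1$ and that $w$ has mean zero. Put $g=\diver T$.

Let $\chi_n$ be smooth, with $0\le\chi_n'\le1$, $\chi_n(y)=y$ for $y\le n$, and $\chi_n$ constant for $y\ge2n$. For large $n$ we set $m_n=\chi_n(m)$ on $[0,1)$ and extend it by its constant value to $[1,\infty)$. Let $V_n$ be a potential of $e\mapsto m_n(|e|)e$, and define $\rho_n$ from $m_n$ as in Section~\ref{S21}. Then $V_n$ is of class $C^2$, the function $\rho_n$ is bounded, and
\[
c\rho_n\le D^2V_n\le C\rho_n^{1+a}
\]
with constants independent of $n$. By minimization and difference quotients, there is a mean-zero field $w^n\in W^{2,2}(\TT^3)$ with $\diver T^n=g$, where $T^n=DV_n(e^n)$ and $e^n=\eps(w^n)$.

The proof of \eqref{global} uses only two derivatives of the potential, and it does not use the bound $|e|<1$. So \eqref{global} holds for $V_n$ and all smooth periodic fields, with constants independent of $n$. Since $D^2V_n$ and $\rho_n$ are bounded and continuous, it extends to $W^{2,2}(\TT^3)$ by density. Therefore
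\begin{equation}\label{3d}
\int\rho_n\nabla T^n:\nabla e^n\lesssim\|g\|_2^2,\qquad\|\rho_n\|_2+\|T^n\|_2\lesssim1+\|w^n\|_\infty\|g\|_2 .
\end{equation}
The first inequality and Korn's inequality bound $w^n$ in $W^{2,2}(\TT^3)$. Along a subsequence, $w^n\to w^*$ uniformly and $e^n\to e^*=\eps(w^*)$ almost everywhere. On $\{|e^*|\ge1\}$ we have $\rho_n\to\infty$, so this set is null by \eqref{3d} and Fatou's lemma. Hence $T^n\to T^*:=DW(e^*)$ almost everywhere and weakly in $L^2$, and $\diver T^*=g$.

We test $\diver(T-T^*)=0$ with mollifications of $w-w^*$. Their symmetric gradients converge boundedly almost everywhere, so $\int(T-T^*):(G(T)-G(T^*))=0$. Strict monotonicity gives $T=T^*$. The inequalities of Korn and Morrey give $\|w^*\|_\infty\le C$, and \eqref{3d} yields the asserted bound on $\|T\|_2$.

Moreover, $|\nabla T^n|\lesssim\rho_n^{a/2}(\rho_n\nabla T^n:\nabla e^n)^{1/2}$. By \eqref{3d} and H\"older's inequality, $\nabla T^n$ is bounded in $L^{4/(2+a)}$, which is reflexive when $a<2$. The statement about weak solutions of \eqref{model} follows by applying the estimate at almost every time, with $w=\alpha u+\beta\partial_tu$ and $g=\partial_{tt}u-f$. \qed

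\end{document}
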